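\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A direct proof of the subgaussian comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof from first principles of van Handel's theorem that
a subgaussian random vector lies below a fixed multiple of a standard
Gaussian vector in the convex order. The proof consists of a telescoping
sum, a Gaussian change of measure, and Jensen's inequality. It needs
neither the majorizing measure theorem nor any other lower bound for
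Gaussian processes. It also covers the version of the theorem for
non-centered suprema of random processes, with an explicit constant.
\end{abstract}

\subjclass[2020]{60E15; 60G15}

\maketitle

\raggedbottom

\section{Introduction}
\label{sec:intro}

Call a random vector $X$ in $\mathbb{R}^n$ \emph{$1$-subgaussian} if it
has mean zero and
$$
	\P\big[|\langle v,X\rangle|>x\big]\le 2e^{-x^2/2}
$$
for every unit vector $v$ and every $x\ge 0$. This note gives an
elementary proof of the following theorem, which is due to van Handel
\cite{vH25} with an unspecified universal constant $c$.

\begin{thm}
\label{thm:main}
If $X$ is a $1$-subgaussian vector in $\mathbb{R}^n$ and
$G\sim N(0,I_n)$, then
$$
	\E[f(X)]\le\E[f(cG)]
$$
for all convex $f:\mathbb{R}^n\to\mathbb{R}$. One may take $c=60$.
\end{thm}

When $f$ is a norm, this is the comparison theorem that Talagrand deduced
from his majorizing measure theorem \cite{Tal87}. The general case is an
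ingredient in the solution of Talagrand's convexity conjecture
\cite{HST26}. The existing proofs \cite{vH25,Son26,ST26} pass to a large
tensor power and then invoke a two-sided estimate for Gaussian suprema,
either Fernique's or Talagrand's. We will need neither step. In
particular, Talagrand's comparison theorem is proved here along the way.

\subsection{Random processes}
\label{sec:process}

As in \cite{vH25}, we prove a more general statement. Let $T$ be a finite
set, let $(G_t)_{t\in T}$ be a centered Gaussian process, and put
$d(t,s)=\|G_t-G_s\|_2$. Let $(X_t)_{t\in T}$ be a centered process such
that
\begin{equation}
\label{eq:tail}
	\P\big[|X_t-X_s|>x\,d(t,s)\big]\le 2e^{-x^2/2}
	\qquad\text{for all }t,s\in T,\ x\ge 0.
\end{equation}
Note that this forces $X_t=X_s$ a.s.\ whenever $d(t,s)=0$.

\begin{thm}
\label{thm:process}
For all such processes and all real numbers $(m_t)_{t\in T}$,
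$$
	\E\Big[\max_{t\in T}\{X_t+m_t\}\Big]\le
	\E\Big[\max_{t\in T}\{60\,G_t+m_t\}\Big].
$$
\end{thm}

To deduce Theorem \ref{thm:main}, write the convex function $f$ as a
countable supremum $f(x)=\sup_{i\ge 1}\{\langle v_i,x\rangle+m_i\}$.
Apply Theorem \ref{thm:process} to $X_i=\langle v_i,X\rangle$ and
$G_i=\langle v_i,G\rangle$ on $T=\{1,\ldots,N\}$, and let $N\to\infty$
using monotone convergence.

\subsection{The idea of the proof}

We must bound $\E[X_Z]$ for a random index $Z$ that depends on $X$. We
approximate $Z$ by points $\tau_1,\tau_2,\ldots$, where $\tau_k$ maximizes
a fresh copy of $G_t+m_t$ minus a quadratic penalty centered at $Z$. The
penalty doubles at each step. The penalized maxima telescope, so the
total approximation error is controlled by $\E[\max_t\{G_t+m_t\}]$.

The points $\tau_k$ depend on $X$ only through the center of the penalty,
and moving this center amounts to shifting the mean of $G$. By a change
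of measure we can therefore move the $k$th center from $Z$ to
$\tau_{k-1}$. This turns $(\tau_k)$ into a Markov chain that is
\emph{independent of $X$}, along which the subgaussian assumption applies
directly. The cost of the change of measure is given by the same
approximation errors that we have already bounded.

\subsection{Organization of this note}

Section \ref{sec:history} discusses earlier proofs and the ideas that we
borrow. Section \ref{sec:penalized} establishes two properties of
penalized maximizers, and section \ref{sec:proof} derives Theorem
\ref{thm:process} from them. These last two sections use no result from
the references.

\section{On earlier work}
\label{sec:history}

The proof in \cite{vH25} bounds the largest value of $\E[X_Z]$ over
indices $Z$ with a prescribed law. By a tensorization principle of Liu
\cite{Liu25}, this value is a limit of expected suprema of stationary
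processes. These are in turn estimated from above by Dudley's entropy
bound and, in the Gaussian case, from below by Fernique's theorem
\cite{Fer75}. Song and Talagrand \cite{ST26}, building on \cite{Son26},
found a very short reduction of Theorem \ref{thm:main} to the case of
seminorms, based on the law of large numbers. For that case they quote
\cite{Tal87}, so a complete proof along their lines includes a proof of
the majorizing measure theorem.

The work closest to ours is the recent proof by Zadik \cite{Zad26} of the
lower bound in the majorizing measure theorem, together with its
extension by Pathak and Zhivotovskiy \cite{PZ26b}. When $m\equiv 0$, our
penalized maximizer is the maximum likelihood estimator studied in
\cite{Zad26}. Lemma \ref{lem:sum} below is a dyadic, non-centered form of
the identity between Gaussian width and integrated squared error in
\cite{Zad26} and \cite[Theorem 2.2]{PZ26a}. The telescoping of penalized
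optimization problems goes back at least to van Handel's interpolation
method \cite{vH18}. Recentering a Gaussian observation at a coarser
approximation of the signal is a standard device in information theory,
and appears in the proof of \cite[Lemma 3]{PZ26b}. Finally, our use of
Jensen's inequality is the entropy bound on selection bias of Russo and
Zou \cite{RZ16}, which was combined with chaining by Asadi, Abbe and
Verd\'u \cite{AAV18}.

The papers \cite{Zad26,PZ26b} pass from the error of the estimator to the
Bayes risk, from there to Liu's rate-distortion integral, and then by a
minimax argument to a majorizing measure. A separate chaining bound is
needed to return to the subgaussian process. The contribution of this
note is to observe that the estimators themselves can serve as the chain,
each one providing the center for the next. All the intermediate
quantities then disappear, and the shifts $m_t$ require no extra work.

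\section{Penalized maximizers}
\label{sec:penalized}

We work in the setting of section \ref{sec:process}, and write
$G=(G_t)_{t\in T}$ and
$$
	M=\E\Big[\max_{t\in T}\{G_t+m_t\}\Big].
$$
Fix $\varepsilon>0$ and let $\lambda_k=2^k\varepsilon$ for $k\ge 0$. For
$g\in\mathbb{R}^T$ and $z\in T$, define
$$
	\pi_k(g,z)=\argmax_{t\in T}
	\Big\{g_t+m_t-\frac{\lambda_k}{2}\,d(t,z)^2\Big\},
$$
where ties are broken according to a fixed ordering of $T$. The first
lemma says that these points approach $z$ quickly.

\begin{lem}
\label{lem:sum}
For every $z\in T$,
$$
	\sum_{k\ge 1}\lambda_k\,\E\big[d(\pi_k(G,z),z)^2\big]\le 4(M-m_z).
$$
\end{lem}

\begin{proof}
Let $w_k=\E[\max_t\{G_t+m_t-\frac{\lambda_k}{2}d(t,z)^2\}]$. Dropping the
penalty gives $w_k\le M$, and choosing $t=z$ gives $w_k\ge m_z$. Choosing
$t=\pi_k(G,z)$ in the maximum that defines $w_{k-1}$ gives
$$
	w_{k-1}\ge w_k+\frac{\lambda_k}{4}\,\E\big[d(\pi_k(G,z),z)^2\big].
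$$
Now sum over $k\ge 1$.
\end{proof}

The second lemma says that the density
$$
	\ell_k(g,y,z)=
	\exp\Big(\lambda_k(g_y-g_z)-\frac{\lambda_k^2}{2}\,d(y,z)^2\Big)
$$
moves the center of the penalty from $z$ to $y$. Let
$p_k(y,t)=\P[\pi_k(G,y)=t]$.

\begin{lem}
\label{lem:shift}
For all $y,z,t\in T$,
$$
	\E\big[\ell_k(G,y,z)\,1_{\pi_k(G,z)=t}\big]=p_k(y,t).
$$
\end{lem}

\begin{proof}
Multiplying the law of $G$ by the density $\ell_k(\cdot,y,z)$ yields the
law of $G+h$, where
$$
	h_s=\lambda_k\,\E[G_s(G_y-G_z)]
	=\frac{\lambda_k}{2}\big(d(s,z)^2-d(s,y)^2\big)
	+\frac{\lambda_k}{2}\,\E[G_y^2-G_z^2].
$$
The last term does not depend on $s$, so $\pi_k(G+h,z)=\pi_k(G,y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:process}}
\label{sec:proof}

We first make the usual passage from tails to exponential moments. Let
$\xi$ be centered with $\P[|\xi|>x]\le 2e^{-x^2/2}$, so that
$\E[\xi^{2j}]\le 2^{j+1}j!$. As $\E[e^{-\lambda\xi}]\ge 1$ and
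$(2j)!\ge 2^j(j!)^2$, we have
$$
	\E[e^{\lambda\xi}]\le 2\,\E[\cosh(\lambda\xi)]-1
	\le 1+4\sum_{j\ge 1}\frac{\lambda^{2j}}{j!}\le e^{4\lambda^2}.
$$
After replacing $X=(X_t)_{t\in T}$ by $X/3$, we may therefore assume that
\begin{equation}
\label{eq:mgf}
	\E\big[e^{\lambda(X_t-X_s)-\lambda^2d(t,s)^2/2}\big]\le 1
	\qquad\text{for all }t,s\in T,\ \lambda\in\mathbb{R}.
\end{equation}
Since the $m_t$ are arbitrary, it suffices by scaling to show that
$\E[\max_t\{X_t/20+m_t\}]\le M$. If $Z$ denotes the first maximizer of
$X_t/20+m_t$, this reads
\begin{equation}
\label{eq:goal}
	\E[X_Z]\le 20\,(M-\E[m_Z]).
\end{equation}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $G^{(1)},G^{(2)},\ldots$ be i.i.d.\ copies of $G$, independent of $X$.
Fix any point $t_0\in T$, and define
$$
	\tau_0=t_0,\qquad
	\tau_k=\pi_k(G^{(k)},Z)\quad(k\ge 1),\qquad
	a_k=\lambda_k\,\E[d(\tau_k,Z)^2].
$$
Applying Lemma \ref{lem:sum} conditionally on $Z$ gives
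\begin{equation}
\label{eq:sum}
	\sum_{k\ge 0}a_k\le\varepsilon\diam(T)^2+4\,(M-\E[m_Z]).
\end{equation}
In particular, $d(\tau_k,Z)\to 0$ a.s. As $T$ is finite, it follows that
a.s.\ $X_{\tau_k}=X_Z$ for all large $k$. Thus
$\E[X_{\tau_k}]\to\E[X_Z]$ by dominated convergence, while
$\E[X_{\tau_0}]=0$.

To bound the $k$th increment of this sequence, let
$$
	L_k=\prod_{j=1}^k\ell_j(G^{(j)},\tau_{j-1},Z).
$$
For any $t_1,\ldots,t_k\in T$, independence and Lemma \ref{lem:shift} yield
\begin{align*}
	\E\big[L_k\,1_{\tau_1=t_1,\ldots,\tau_k=t_k}\,\big|\,X\big]
	&=\prod_{j=1}^k
	\E\big[\ell_j(G^{(j)},t_{j-1},Z)\,1_{\pi_j(G^{(j)},Z)=t_j}
	\,\big|\,X\big] \\
	&=\prod_{j=1}^k p_j(t_{j-1},t_j).
\end{align*}
The right-hand side is a probability distribution on
$(t_1,\ldots,t_k)\in T^k$ that does not depend on $X$. Averaging
\eqref{eq:mgf}, with $(t,s)=(t_k,t_{k-1})$ and $\lambda=\lambda_k$,
against this distribution therefore gives
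$$
	\E\Big[L_k\exp\Big(\lambda_k(X_{\tau_k}-X_{\tau_{k-1}})
	-\frac{\lambda_k^2}{2}\,d(\tau_k,\tau_{k-1})^2\Big)\Big]\le 1.
$$
By Jensen's inequality, the logarithm of the integrand has nonpositive
mean:
\begin{equation}
\label{eq:step}
	\E[X_{\tau_k}-X_{\tau_{k-1}}]\le
	\frac{\lambda_k}{2}\,\E[d(\tau_k,\tau_{k-1})^2]
	-\frac{1}{\lambda_k}\,\E[\log L_k].
\end{equation}
The first term on the right is at most $a_k+2a_{k-1}$, because
$d(\tau_k,\tau_{k-1})^2\le 2d(\tau_k,Z)^2+2d(\tau_{k-1},Z)^2$. For the
second, note that $G^{(j)}$ is centered and independent of
$(\tau_{j-1},Z)$, so that
$$
	-\frac{1}{\lambda_k}\,\E[\log L_k]
	=\sum_{j=1}^k\frac{\lambda_j^2}{2\lambda_k}\,\E[d(\tau_{j-1},Z)^2]
	=\sum_{j=1}^k 2^{j-k}a_{j-1}.
$$
Summing \eqref{eq:step} over $k\ge 1$, we obtain
$$
	\E[X_Z]\le\sum_{k\ge 1}
	\Big(a_k+2a_{k-1}+\sum_{j=1}^k 2^{j-k}a_{j-1}\Big)
	\le 5\sum_{k\ge 0}a_k.
$$
Inserting \eqref{eq:sum} and letting $\varepsilon\downarrow 0$ proves
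\eqref{eq:goal}, and with it Theorem \ref{thm:process}.
\end{proof}

The factor $3$ in $c=3\cdot 20$ was used only to reach \eqref{eq:mgf}. In
the normalization $\E[e^{\langle v,X\rangle}]\le e^{\|v\|^2/2}$ of
\cite{ST26}, the conclusion of Theorem \ref{thm:main} thus holds with
$c=20$. We have not tried to optimize either constant.

\end{document}
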